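\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Sn}{\mathbb{S}_{ns}}
\newcommand{\Sc}{\mathbb{S}_{c}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stationary Cahn-Hilliard-Navier-Stokes equations]
{A short existence proof for the stationary compressible Cahn-Hilliard-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak solutions of a stationary diffuse interface model for two compressible viscous fluids are constructed in a bounded domain of $\R^3$, for all adiabatic exponents and forces in the 2020 theorem of Liang and Wang. The proof uses one approximation parameter, one pressure estimate and one passage to the limit. We assume that the coefficient of $\ln\rho$ in the free energy is nonnegative. This condition is used in the proof of Liang and Wang but is absent from their statement. Without it, we obtain solutions only after changing the free energy on a bounded range of densities.
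\end{abstract}

\maketitle

\section{Introduction}

Let $\om\subset\R^3$ be a bounded domain filled with a mixture of two compressible viscous fluids. In the diffuse interface model of Abels-Feireisl \cite{AF}, which modifies that of Lowengrub-Truskinovsky \cite{LT}, a steady flow solves
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\dv(\rho u)=0,\\
&\dv(\rho u\otimes u)=\dv(\Sn+\Sc-p\I)+\rho g_1+g_2,\\
&\dv(\rho uc)=\Delta\mu,\\
&\rho\mu=\rho\frac{\p f}{\p c}-\Delta c.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the chemical potential $\mu$ and the concentration difference $c$. The forces $g_1,g_2$ are given. The viscous and capillary stresses are
\[
\Sn=\lambda_1\big(\na u+(\na u)^\top\big)+\lambda_2\dv u\,\I,\qquad
\Sc=-\na c\otimes\na c+\tfrac12|\na c|^2\I,
\]
with $\lambda_1>0$ and $2\lambda_1+3\lambda_2\ge0$. The free energy and the pressure are
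\begin{equation}\label{f}
f=\rho^{\g-1}+H_1(c)\ln\rho+H_2(c),\qquad p=\rho^2\frac{\p f}{\p\rho}.
\end{equation}
We prescribe the boundary values and the two masses:
\begin{equation}\label{bc}
u=0,\quad\frac{\p c}{\p n}=\frac{\p\mu}{\p n}=0\quad\text{on }\p\om,\qquad
\int_\om\rho=m_1,\quad\int_\om\rho c=m_2.
\end{equation}

For a single fluid, the theory of steady weak solutions is due to Lions \cite{L}; see also \cite{NS}. Small exponents $\g$ were later reached through weighted pressure estimates \cite{FSW,PW}. Liang-Wang \cite{LW1} treated \eqref{sys}--\eqref{bc} in the range \eqref{gamma} below. They use two levels of approximation, weighted estimates at interior and boundary points, and a compactness argument at each level. Their paper \cite{LW2} starts from the same approximate solutions and refines the weighted estimates to reach $\g>\frac43$ when $g_2=0$. Recently Liang-Liu-Shuai-Wang \cite{LLSW} treated a singular potential with $H_1$ a positive constant, again with two levels. The purpose of this paper is to give a short proof in the range of \cite{LW1}.

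We write $\int h=\int_\om h\,dx$, $(h)_\om=|\om|^{-1}\int h$ and $\|h\|_q=\|h\|_{L^q(\om)}$. For vector fields, $(u\otimes a)_{ij}=u^ia^j$ and $(\na u)_{ij}=\p_ju^i$, and repeated indices are summed. The functions $p$ and $\rho\,\p f/\p c$ are zero where $\rho=0$. The notion of solution is that of \cite{LW1}, with the sign of the force in the weak momentum equation taken from \eqref{sys}.

\begin{definition}\label{def}
A weak solution of \eqref{sys}--\eqref{bc} consists of
\[
0\le\rho\in L^{\g+\theta}(\om),\quad u\in H^1_0(\om,\R^3),\quad\mu\in H^1(\om),\quad c\in W^{2,q}(\om),
\]
where $\theta>0$, $\g+\theta>\frac32$ and $q>\frac65$, with the following properties.

(i) The mass constraints hold, $\p c/\p n=0$ on $\p\om$, equation $\eqref{sys}_2$ holds in $\mathcal D'(\om)$, and for all $\phi\in C^\infty(\overline\om)$,
\[
\int\rho u\cdot\na\phi=0,\quad
\int\rho cu\cdot\na\phi=\int\na\mu\cdot\na\phi,\quad
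\int\Big(\rho\mu-\rho\frac{\p f}{\p c}\Big)\phi=\int\na c\cdot\na\phi .
\]

(ii) The extensions of $\rho,u$ by zero satisfy $\dv(\rho u)=0$ and
\begin{equation}\label{ren}
\dv(b(\rho)u)+\big(\rho b'(\rho)-b(\rho)\big)\dv u=0
\end{equation}
in $\mathcal D'(\R^3)$, for every $b\in C^1([0,\infty))$ that is constant for large arguments.

(iii) $\displaystyle\int\big(\lambda_1|\na u|^2+(\lambda_1+\lambda_2)(\dv u)^2+|\na\mu|^2\big)\le\int(\rho g_1+g_2)\cdot u$.
\end{definition}

\begin{theorem}\label{main}
Let $\om\subset\R^3$ be a bounded, simply connected $C^2$ domain. Let $g_1,g_2\in L^\infty(\om,\R^3)$, $m_1>0$ and $m_2\in\R$, and let $H_1,H_2\in C^1(\R)$ satisfy $|H_i|+|H_i'|\le\overline H$. Suppose that
\begin{equation}\label{gamma}
\g>2,\qquad\text{or}\qquad\g>\tfrac53\ \text{ and }\ \na\times g_1=0 .
\end{equation}

{\rm(a)} If $H_1\ge0$, then \eqref{sys}--\eqref{bc} has a weak solution, with $\rho\in L^{6\g/5}(\om)$ and $c\in W^{2,3/2}(\om)$.

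{\rm(b)} For $H_1$ of arbitrary sign, the same holds once $\ln\rho$ in \eqref{f} is replaced by the function $\ell(\rho)$ in \eqref{ell}. This function equals $\ln\rho$ for $\rho\ge\bar\rho$, where $\bar\rho$ depends only on $\g$ and $\overline H$.
\end{theorem}

\begin{remark}[The sign of $H_1$]
Theorem 1.1 of \cite{LW1} is stated with no sign condition on $H_1$. In this one respect Theorem \ref{main} falls short of that statement: we do not prove existence for the unmodified energy when $H_1$ takes negative values.

As far as we can see, the argument in \cite{LW1} does not cover this case either. Remark 2.3 of the arXiv version splits a term $-2\overline H\rho\mathbf 1_{\{\rho\le k\}}$ off the pressure and bounds it in the energy estimate. From then on $H_1$ is assumed positive. Both proofs of strong convergence of the density use this sign, and neither treats the term that was split off.

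In fact, compactness of the density is false without a sign condition. Take $H_1\equiv1-\g$, $H_2\equiv0$, $g_1=g_2=0$ and $m_1<|\om|$, so that $p=(\g-1)(\rho^\g-\rho)$. For every measurable $E\subset\om$ with $|E|=m_1$,
\[
(\rho,u,\mu,c)=(\mathbf 1_E,\,0,\,0,\,m_2/m_1)
\]
is a weak solution with zero pressure. For suitable oscillating sets $E$, these uniformly bounded densities converge weakly to the constant $m_1/|\om|$, whose pressure is negative. The example does not disprove existence. It shows that negative $H_1$ would require a way of selecting approximate solutions, beyond uniform bounds.
\end{remark}

The proof has three parts.

(1) We regularize the mass flux by a gradient of chemical potentials instead of $\na\rho$, and transport $u$ and $c$ with this flux. The energy identity then has no error terms. The density is recovered from the potentials by an algebraic relation which forces $0<\rho<1/\ep$. As a result, the Lax-Milgram and Schauder theorems give approximate solutions with the exact masses, and no homotopy or bootstrap is needed.

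(2) We estimate the pressure in $L^{6/5}$ and compare every term with a power of $\|\rho\|_2$. This closes exactly in the range \eqref{gamma}, so the weighted estimates can be dropped.

(3) The resulting bound on $\rho$ is in a space better than $L^2$. Hence the artificial diffusion and the artificial pressure can be removed together.

Several ideas are borrowed. Recovering a bounded density from its chemical potential is the boundedness-by-entropy method of J\"ungel \cite{J}; see Bul\'\i\v cek-J\"ungel-Pokorn\'y-Zamponi \cite{BJPZ} for such variables in steady compressible mixtures. Transport by a diffusive mass flux appears in Brenner's model \cite{FV}. Bounded approximate densities and singular pressures were used for steady flows in \cite{MP} and \cite{FN}, respectively. The pressure inequality in (2) is a version of \cite[Lemma 3.1]{LW2}, the mean of $\mu$ is controlled as in \cite{LW1}, and interpolation against the total mass is classical \cite{L,NS}. Part (3) rests on the effective viscous flux of Lions \cite{L} and the truncations of Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP}. Apart from basic functional analysis and Sobolev space theory, we quote only the facts in Lemma \ref{tools}.

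Sections 2, 3 and 4 carry out (1), (2) and (3) in turn.

\section{Construction of approximate solutions}

Put $F=\rho f$, so that $p=\rho F_\rho-F$. The subscripts $\rho$, $c$ and $w$ on scalar functions denote partial derivatives. We use only the following properties of $F$. The functions $F$ and $F_\rho$ are $C^1$ on $(0,\infty)\times\R$, the functions $p$ and $F_c$ extend continuously by zero to $\rho=0$, and for some $\kappa>0$,
\begin{equation}\label{F}
\begin{gathered}
p_\rho=\rho F_{\rho\rho}\ge\kappa\rho^{\g-1},\qquad p\le C(1+\rho^\g),\\
|F_c|\le C(1+\rho^{7/6}),\qquad|F_{\rho c}|\le C(1+|\ln\rho|).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{mono}
p(y,c)-p(z,c)\ge\frac\kappa\g(y-z)^\g\qquad\text{for }y\ge z\ge0 .
\end{equation}

In case (a) of Theorem \ref{main} these properties are immediate, since $p=(\g-1)\rho^\g+H_1(c)\rho$. In case (b), fix a smooth function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$, and set
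\begin{equation}\label{ell}
\ell(\rho)=\ln\bar\rho+\int_{\bar\rho}^\rho\chi(t/\bar\rho)\,\frac{dt}t .
\end{equation}
Then $p=(\g-1)\rho^\g+H_1(c)\rho\chi(\rho/\bar\rho)$. The $\rho$-derivative of the last term vanishes for $\rho\le\bar\rho/2$ and is bounded by a fixed multiple of $\overline H$. So the first inequality in \eqref{F} holds when $\bar\rho$ is large, and the other properties are clear. From now on the two cases are treated together.

\begin{lemma}[Standard facts]\label{tools}
Let $\om$ be as in Theorem \ref{main} and let $1<q<\infty$.

{\rm(i)} {\rm(\cite[Chapter 2]{G})} If $h\in L^q(\om)$ and $\int h=0$, the problem $-\Delta v=h$, $\p v/\p n=0$ has a solution $v\in W^{2,q}(\om)$, unique up to a constant, and $\|\na v\|_{W^{1,q}}\le C\|h\|_q$.

{\rm(ii)} {\rm(Dual form of Bogovskii's theorem, \cite[Lemma 3.17]{NS})} For $h\in L^{6/5}(\om)$,
\[
\|h-(h)_\om\|_{6/5}\le C\sup\Big\{\int h\dv\varphi:\ \varphi\in W^{1,6}_0(\om,\R^3),\ \|\na\varphi\|_6\le1\Big\}.
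\]

{\rm(iii)} {\rm(Calder\'on-Zygmund, \cite[Chapter 9]{GT})} Let $\Delta^{-1}$ be the Newtonian potential on $\R^3$. Then $h\mapsto\na\Delta^{-1}(\mathbf 1_\om h)$ is bounded from $L^q(\om)$ to $W^{1,q}(\om,\R^3)$.

{\rm(iv)} {\rm(DiPerna-Lions, \cite[Lemma 3.3]{NS})} If $0\le\rho\in L^2(\R^3)$, $u\in H^1(\R^3,\R^3)$ and $\dv(\rho u)=0$ in $\mathcal D'(\R^3)$, then \eqref{ren} holds for all $b$ as in Definition \ref{def}.

{\rm(v)} {\rm(\cite[Chapter I, \S2]{GR})} A curl-free field in $L^2(\om,\R^3)$ is the gradient of a function in $H^1(\om)$.
\end{lemma}

If $\rho\ge0$ and $\int\rho=m_1$, then $m_1(v)_\om=\int\rho v-\int\rho\,(v-(v)_\om)$. The Sobolev-Poincar\'e inequality therefore gives
\begin{equation}\label{mean}
m_1|(v)_\om|\le\Big|\int\rho v\Big|+C\|\rho\|_{6/5}\|\na v\|_2,\qquad v\in H^1(\om).
\end{equation}

Fix $0<\ep\le\min\{1,|\om|/(4m_1)\}$, let $\omega_\ep$ be a standard mollifier, and set
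\[
W(\rho,c)=F_\rho(\rho,c)+\ep\ln\frac{\rho}{1-\ep\rho},\qquad0<\rho<1/\ep .
\]
We introduce one more scalar unknown $\pi$ and write
\begin{equation}\label{ZJ}
Z=\na\pi+c\na\mu,\qquad J=\rho u-\ep Z .
\end{equation}
The approximate system is
\begin{equation}\label{app}
\left\{\begin{aligned}
&\dv J=0,\\
&\dv(u\otimes a)+\rho Z=\dv\Sn+\rho g_1+g_2,\qquad a=\omega_\ep*(\mathbf 1_\om J),\\
&\dv(cJ)=\Delta\mu,\\
&\rho\mu=F_c(\rho,c)-\Delta c,\\
&\pi+c\mu=W(\rho,c),
\end{aligned}\right.
\end{equation}
together with \eqref{bc} and $J\cdot n=0$ on $\p\om$. The first and third equations, with their boundary conditions, mean that
\begin{equation}\label{weak}
\int J\cdot\na\psi=0,\qquad\int cJ\cdot\na\eta=\int\na\mu\cdot\na\eta\qquad\text{for all }\psi,\eta\in H^1(\om).
\end{equation}

\begin{theorem}\label{approx}
This problem has a solution with $\rho,\pi,\mu\in H^1(\om)$, $u\in H^1_0(\om,\R^3)$, $c\in H^2(\om)$ and $0<\rho<1/\ep$ a.e. It satisfies
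\begin{equation}\label{energy}
\int\big(\lambda_1|\na u|^2+(\lambda_1+\lambda_2)(\dv u)^2+|\na\mu|^2+\ep|Z|^2\big)=\int(\rho g_1+g_2)\cdot u .
\end{equation}
Moreover, $P:=p(\rho,c)-\ln(1-\ep\rho)$ belongs to $H^1(\om)$, and
\begin{equation}\label{mom}
\int\big(\Sn+\Sc-u\otimes a-P\I\big):\na\varphi=\int(\rho g_1+g_2)\cdot\varphi,\qquad\varphi\in H^1_0(\om,\R^3).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. The density as a function of the potentials.}
We have
\begin{equation}\label{Wr}
\rho W_\rho=p_\rho+\frac\ep{1-\ep\rho}\ge\kappa\rho^{\g-1}+\ep .
\end{equation}
Since $F_\rho$ increases in $\rho$, the function $W(\cdot,c)$ is an increasing bijection from $(0,1/\ep)$ onto $\R$. Its inverse $\rho=R(w,c)$ is $C^1$ on $\R^2$, with
\begin{equation}\label{R}
R_w=1/W_\rho,\qquad R_c=-F_{\rho c}/W_\rho .
\end{equation}
Both derivatives are bounded by $C\ep^{-1}\rho(1+|\ln\rho|)$, and $\rho<1/\ep$. Hence $R$ is globally Lipschitz.

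\emph{Step 2. A linear problem.}
For $M>0$, let $K$ be the set of all
\[
(\rho,c,a)\in X:=L^3(\om)\times C(\overline\om)\times C(\overline\om,\R^3)
\]
such that
\[
0\le\rho\le1/\ep,\quad\int\rho=m_1,\quad\|c\|_\infty\le M,\quad\|a\|_\infty\le M,\quad\dv a=0\text{ in }\mathcal D'(\om).
\]
This set is nonempty, closed and convex. Fix $(\rho,c,a)\in K$ and let $V=H^1_0(\om,\R^3)\times(H^1(\om)/\R)^2$. We look for $(u,\pi,\mu)\in V$ such that
\begin{equation}\label{lin}
\begin{aligned}
\int\Big(\Sn:\na\varphi+\na\mu\cdot\na\eta+\ep Z\cdot Y
&+(a\cdot\na u)\cdot\varphi+\rho(Z\cdot\varphi-u\cdot Y)\Big)\\
&=\int(\rho g_1+g_2)\cdot\varphi
\end{aligned}
\end{equation}
for all $(\varphi,\psi,\eta)\in V$. Here $Z$ is given by \eqref{ZJ} and $Y=\na\psi+c\na\eta$.

The left side is a bounded bilinear form on $V$. Its last two terms vanish when $(\varphi,\psi,\eta)=(u,\pi,\mu)$, and what remains is the left side of \eqref{energy}. Since $\lambda_1+\lambda_2>0$ and
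\begin{equation}\label{pi}
\|\na\pi\|_2\le\|Z\|_2+M\|\na\mu\|_2,
\end{equation}
the form is coercive, uniformly on $K$. The Lax-Milgram theorem gives a unique solution, and it satisfies \eqref{energy}. Taking $\varphi=0$ gives \eqref{weak}. The form and the right side depend continuously on $(\rho,c,a)\in K$ in the operator norm, so the solution depends continuously on $(\rho,c,a)$ in $V$.

We fix the additive constant in $\mu$ by $\int\rho\mu=\int F_c(\rho,c)$. Then \eqref{energy} and \eqref{mean} yield
\begin{equation}\label{Ce}
\|u\|_{H^1}+\|\mu\|_{H^1}+\|Z\|_2+\|J\|_2\le C_\ep .
\end{equation}
Here and in the next step, $C_\ep$ does not depend on $M$.

\emph{Step 3. The fixed point.}
Define $\hat c$, $\hat a$ and $\hat\rho$ by
\begin{gather*}
-\Delta\hat c=\rho\mu-F_c(\rho,c),\qquad\frac{\p\hat c}{\p n}=0,\qquad\int\rho\hat c=m_2,\\
\hat a=\omega_\ep*(\mathbf 1_\om J),\qquad\hat\rho=R(\pi+\hat c\mu,\hat c).
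\end{gather*}
The additive constant in $\pi$ is determined by $\int\hat\rho=m_1$. Indeed, if $\pi_0$ is the representative of mean zero, the function
\begin{equation}\label{root}
t\mapsto\int R(\pi_0+t+\hat c\mu,\hat c)
\end{equation}
is continuous and strictly increasing, with limits $0$ and $|\om|/\ep>m_1$.

By \eqref{weak}, $\dv(\mathbf 1_\om J)=0$ in $\mathcal D'(\R^3)$, so $\dv\hat a=0$. Lemma \ref{tools}(i), \eqref{mean} and \eqref{Ce} give
\[
\|\hat c\|_{H^2}+\|\hat a\|_{C^1(\R^3)}\le C_\ep .
\]
Thus, for $M$ large, $(\rho,c,a)\mapsto(\hat\rho,\hat c,\hat a)$ maps $K$ into itself. By \eqref{pi} and Step 1, $\hat\rho$ is bounded in $H^1$, so the image is relatively compact in $X$.

The map is also continuous. The function $F_c(\rho,c)\in L^2$ depends continuously on $(\rho,c,a)\in K$, and hence so do $\mu\in H^1$, $\hat c\in H^2$ and $\hat a\in C^1$. The value of \eqref{root} at each $t$ is then continuous in the data. By strict monotonicity, so is the point at which this value is $m_1$. Since $R$ is Lipschitz, $\hat\rho\in L^3$ is continuous in the data as well.

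Schauder's theorem gives a fixed point. It solves \eqref{app} and \eqref{bc}, with $\eqref{app}_2$ coming from \eqref{lin} for $\psi=\eta=0$.

\emph{Step 4. The pressure.}
Regard $P$ as a function of $(w,c)$ through $\rho=R(w,c)$. By \eqref{Wr} and \eqref{R}, its partial derivatives are
\[
P_w=\rho,\qquad P_c=p_c-\rho F_{\rho c}=-F_c .
\]
Both are bounded and continuous. The chain rule, with $w=\pi+c\mu\in H^1$, and $\eqref{app}_4$ give
\[
\na P=\rho Z+(\rho\mu-F_c)\na c=\rho Z-\Delta c\,\na c=\rho Z+\dv\Sc .
\]
Substituting this in $\eqref{app}_2$ proves \eqref{mom}.
\end{proof}

\section{Estimates uniform in $\ep$}

From now on $C$ is independent of $\ep$. Put $s=6\g/5$, and note that $s>2$.

\begin{lemma}\label{unif}
The solutions in Theorem \ref{approx} satisfy
\[
\|P\|_{6/5}+\|\rho\|_s+\|u\|_{H^1}+\|\mu\|_{H^1}+\sqrt\ep\,\|Z\|_2+\|a\|_{3/2}+\|c\|_{W^{2,3/2}}\le C .
\]
\end{lemma}

\begin{proof}
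Set
\[
N=\|\rho\|_2,\qquad D=1+\|\na u\|_2+\|\na\mu\|_2+\sqrt\ep\,\|Z\|_2 .
\]
Since $N\ge m_1|\om|^{-1/2}$, lower powers of $N$ are bounded by constant multiples of higher ones. H\"older's inequality gives $\int\rho^r\le m_1^{2-r}N^{2(r-1)}$ for $1\le r\le2$. Together with \eqref{F}, this yields
\begin{equation}\label{int}
\|\rho\|_{6/5}+\|F_c\|_1\le CN^{1/3},\quad\|\rho\|_{4/3}\le CN^{1/2},\quad\|\rho\|_{12/7}+\|F_c\|_{4/3}\le CN^{5/6}.
\end{equation}

\emph{Step 1. The dissipation.}
By \eqref{energy}, $D^2\le CD+C|\int\rho g_1\cdot u|$. The last integral is at most $C\|\rho\|_{6/5}\|u\|_6\le CN^{1/3}D$ in absolute value. If $\na\times g_1=0$, then $g_1=\na\psi$ with $\psi\in H^1(\om)$, and \eqref{weak} gives the better bound $|\int\rho g_1\cdot u|=\ep|\int Z\cdot g_1|\le CD$. Hence
\begin{equation}\label{D}
D\le CN^{1/3}\quad\text{in general},\qquad D\le C\quad\text{if }\na\times g_1=0 .
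\end{equation}

\emph{Step 2. The stresses.}
Since $\int\rho\mu=\int F_c$, \eqref{mean} and \eqref{int} give $|(\mu)_\om|\le CN^{1/3}D$. We estimate the mean and the oscillation of $\mu$ separately in $\eqref{app}_4$:
\[
\|\Delta c\|_{4/3}\le\|\rho\|_{12/7}\|\mu-(\mu)_\om\|_6+\|\rho\|_{4/3}|(\mu)_\om|+\|F_c\|_{4/3}\le CN^{5/6}D .
\]
Lemma \ref{tools}(i) and the embedding $W^{1,4/3}\subset L^{12/5}$ imply
\[
\|\Sc\|_{6/5}\le C\|\na c\|_{12/5}^2\le CN^{5/3}D^2 .
\]
Also $\|a\|_{3/2}\le\|J\|_{3/2}\le N\|u\|_6+C\ep\|Z\|_2\le CND$, so that
\[
\|u\otimes a\|_{6/5}+\|\Sn\|_{6/5}\le CND^2 .
\]

\emph{Step 3. The pressure.}
The force $\rho g_1+g_2$ is bounded in $L^1$, and $W^{1,6}_0\subset L^\infty$. Thus \eqref{mom}, Step 2 and Lemma \ref{tools}(ii) give
\[
\|P-(P)_\om\|_{6/5}\le CN^{5/3}D^2 .
\]
The set $\{\rho\le2m_1/|\om|\}$ has measure at least $|\om|/2$. On it $\ep\rho\le\frac12$, and so $0\le P\le C$. Integrating over this set gives $(P)_\om\le C+C\|P-(P)_\om\|_1$. Hence $\|P\|_{6/5}\le CN^{5/3}D^2$.

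On the other hand, $P\ge\frac\kappa\g\rho^\g$ by \eqref{mono}, and $N^{2(s-1)}\le m_1^{s-2}\int\rho^s$ by H\"older's inequality. Raising the latter to the power $\frac56$, we obtain
\begin{equation}\label{close}
N^{2\g-\frac53}\le C\|\rho\|_s^\g\le C\|P\|_{6/5}\le CN^{5/3}D^2 .
\end{equation}
By \eqref{D}, the right side is at most $CN^{7/3}$, which bounds $N$ when $\g>2$. If $\na\times g_1=0$, it is at most $CN^{5/3}$, which bounds $N$ when $\g>\frac53$.

So $N+D\le C$ under \eqref{gamma}, and the bounds on $P$, $\rho$, $u$, $\mu$, $Z$ and $a$ follow. Finally,
\[
\|\Delta c\|_{3/2}\le\|\rho\|_2\|\mu\|_6+\|F_c\|_{3/2}\le C .
\]
Lemma \ref{tools}(i), \eqref{mean} and $\int\rho c=m_2$ now bound $c$ in $W^{2,3/2}$.
\end{proof}

\section{Vanishing artificial diffusion and pressure}

We attach the index $\ep$ to the solutions in Theorem \ref{approx}. For integers $k\ge2$, let
\[
T_k(z)=\min\{\max\{z,1/k\},k\}.
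\]
By Lemma \ref{unif} and a diagonal argument, along some sequence $\ep\to0$,
\begin{equation}\label{conv}
\begin{gathered}
\rho_\ep\rightharpoonup\rho\ \text{ in }L^s,\qquad
T_k(\rho_\ep)\overset{*}{\rightharpoonup}t_k\ \text{ in }L^\infty\text{ for each }k,\qquad
\ep Z_\ep\to0\ \text{ in }L^2,\\
(u_\ep,\mu_\ep)\to(u,\mu)\ \text{ weakly in }H^1\text{ and strongly in }L^4,\\
c_\ep\to c\ \text{ weakly in }W^{2,3/2},\text{ strongly in }W^{1,12/5}\cap L^4,\text{ and a.e.}
\end{gathered}
\end{equation}
The first identity in \eqref{weak} gives $\int\rho u\cdot\na\phi=0$ for all $\phi\in C^\infty(\overline\om)$. Since $\rho\in L^2$, Lemma \ref{tools}(iv) yields property (ii) of Definition \ref{def}. We also have
\begin{equation}\label{Pp}
P_\ep-p(\rho_\ep,c)\to0\quad\text{in }L^1 .
\end{equation}
Indeed, for each $r>0$ the product of this difference with $\mathbf 1_{\{\rho_\ep\le r\}}$ tends to zero a.e., while $|\{\rho_\ep>r\}|\le m_1/r$. So the difference tends to zero in measure, and it is bounded in $L^{6/5}$.

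The next lemma expresses the compactness of the effective viscous flux.

\begin{lemma}\label{flux}
Let $G_\ep=P_\ep-(2\lambda_1+\lambda_2)\dv u_\ep$. If $h_\ep\overset{*}{\rightharpoonup}0$ in $L^\infty(\om)$, then $\int G_\ep h_\ep\to0$.
\end{lemma}

\begin{proof}
Since $G_\ep h_\ep$ is bounded in $L^{6/5}$ and $C_0^\infty(\om)$ is dense in $L^6$, it suffices to show that $\int\zeta G_\ep h_\ep\to0$ for each $\zeta\in C_0^\infty(\om)$.

Let $v_\ep=\na\Delta^{-1}(\mathbf 1_\om h_\ep)$. Then $\dv v_\ep=h_\ep$ and $\na v_\ep$ is symmetric. By Lemma \ref{tools}(iii), $v_\ep\rightharpoonup0$ in $W^{1,12}$, and so $v_\ep\to0$ uniformly. Taking $\varphi=\zeta v_\ep$ in \eqref{mom} gives
\begin{equation}\label{test}
\int\zeta\big(\Sn(u_\ep)+\Sc(c_\ep)-u_\ep\otimes a_\ep\big):\na v_\ep-\int\zeta P_\ep h_\ep\to0 .
\end{equation}

The capillary term tends to zero, because $\Sc(c_\ep)$ converges strongly in $L^{6/5}$.

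For the convective term, let $\xi\in C_0^\infty(\om,\R^3)$. Since $\dv a_\ep=0$,
\[
\int\zeta(u_\ep\otimes a_\ep):\na v_\ep=\int(\zeta u_\ep-\xi)\cdot(a_\ep\cdot\na v_\ep)-\int v_\ep\cdot(a_\ep\cdot\na\xi).
\]
The last integral tends to zero, and $\|a_\ep\cdot\na v_\ep\|_{4/3}\le\|a_\ep\|_{3/2}\|\na v_\ep\|_{12}\le C$. So the upper limit of the absolute value of the left side is at most $C\|\zeta u-\xi\|_4$. This is arbitrarily small for suitable $\xi$.

For the viscous term, two integrations by parts give
\[
\int\zeta\big(\p_iu_\ep^j\,\p_jv_\ep^i-\dv u_\ep\dv v_\ep\big)=\int v_\ep^i\big(\dv u_\ep\,\p_i\zeta-\p_iu_\ep^j\,\p_j\zeta\big)\to0 .
\]
The identity is first checked for smooth fields and then extends to $H^1$ by density. As $\na v_\ep$ is symmetric, it follows that
\[
\int\zeta\,\Sn(u_\ep):\na v_\ep-(2\lambda_1+\lambda_2)\int\zeta h_\ep\dv u_\ep\to0 .
\]
Inserting these three limits in \eqref{test} proves the lemma.
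\end{proof}

\begin{lemma}\label{strong}
$\rho_\ep\to\rho$ strongly in $L^2(\om)$.
\end{lemma}

\begin{proof}
Let $\delta_k=k^{-1}+k^{1-s/2}$, which tends to zero as $k\to\infty$. From $|T_k(z)-z|\le k^{-1}+k^{1-s/2}z^{s/2}$ and weak lower semicontinuity we get
\begin{equation}\label{tail}
\|T_k(\rho_\ep)-\rho_\ep\|_2+\|T_k(\rho)-\rho\|_2+\|t_k-\rho\|_2\le C\delta_k .
\end{equation}
In this proof, only constants written $C_k$ depend on $k$.

\emph{Step 1. The continuity equations.}
The function $b(z)=z\ln(T_k(z)/k)-T_k(z)$ has $b'(z)=\ln(T_k(z)/k)$. It is therefore admissible in \eqref{ren}, and $zb'-b=T_k$. A test function equal to one near $\overline\om$ gives
\begin{equation}\label{lim0}
\int T_k(\rho)\dv u=0 .
\end{equation}

For the approximate solutions, let $E_\ep=\{1/k<\rho_\ep<k\}$ and $A_\ep=(\mu_\ep-F_{\rho c}(\rho_\ep,c_\ep))\na c_\ep$. By $\eqref{app}_5$ and \eqref{R}, we have $W_\rho\na\rho_\ep=Z_\ep+A_\ep$. Lemma \ref{unif} gives
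\[
\|A_\ep\|_{L^2(E_\ep)}\le C_k(1+\|\mu_\ep\|_6)\|\na c_\ep\|_3\le C_k .
\]
Take $\psi=\ln T_k(\rho_\ep)\in H^1(\om)$ in \eqref{weak}. Since $\rho_\ep\na\psi=\na T_k(\rho_\ep)=\mathbf 1_{E_\ep}\na\rho_\ep$, we find, using \eqref{Wr},
\begin{equation}\label{app0}
\int T_k(\rho_\ep)\dv u_\ep=-\ep\int_{E_\ep}\frac{Z_\ep\cdot(Z_\ep+A_\ep)}{\rho_\ep W_\rho}\le\frac\ep4\int_{E_\ep}\frac{|A_\ep|^2}{\rho_\ep W_\rho}\le C_k\,\ep .
\end{equation}
Put $h_\ep=T_k(\rho_\ep)-t_k$. By \eqref{tail}--\eqref{app0},
\begin{equation}\label{hdiv}
\limsup_{\ep\to0}\int h_\ep\dv u_\ep\le-\int t_k\dv u=\int\big(T_k(\rho)-t_k\big)\dv u\le C\delta_k .
\end{equation}

\emph{Step 2. Monotonicity of the pressure.}
Since $1/k\le t_k\le k$, we have $h_\ep=T_k(\rho_\ep)-T_k(t_k)$. The function $T_k$ is nondecreasing and $1$-Lipschitz, so \eqref{mono} implies
\[
\frac\kappa\g|h_\ep|^{\g+1}\le\big(p(\rho_\ep,c)-p(t_k,c)\big)h_\ep .
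\]
Here $\int p(t_k,c)h_\ep\to0$, because $h_\ep\overset{*}{\rightharpoonup}0$. Applying \eqref{Pp}, Lemma \ref{flux} and \eqref{hdiv} in turn, we obtain
\[
\frac\kappa\g\limsup_{\ep\to0}\int|h_\ep|^{\g+1}\le\limsup_{\ep\to0}\int P_\ep h_\ep=(2\lambda_1+\lambda_2)\limsup_{\ep\to0}\int h_\ep\dv u_\ep\le C\delta_k .
\]
Together with \eqref{tail}, this gives $\limsup_{\ep\to0}\|\rho_\ep-\rho\|_2\le C\delta_k+C\delta_k^{1/(\g+1)}$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{conv} and Lemma \ref{strong}, $J_\ep\to\rho u$ in $L^{4/3}$, and hence also $a_\ep\to\rho u$ in $L^{4/3}$. Therefore
\[
u_\ep\otimes a_\ep\to\rho u\otimes u,\quad c_\ep J_\ep\to\rho cu,\quad\rho_\ep\mu_\ep\to\rho\mu,\quad\rho_\ep c_\ep\to\rho c,\quad\Sc(c_\ep)\to\Sc(c)
\]
in $L^1$. The sequences $p(\rho_\ep,c)$ and $F_c(\rho_\ep,c_\ep)$ converge in measure and are bounded in $L^{6/5}$. With \eqref{Pp}, this shows that $P_\ep\to p(\rho,c)$ and $F_c(\rho_\ep,c_\ep)\to F_c(\rho,c)$ in $L^1$.

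We can thus pass to the limit in \eqref{weak}, \eqref{mom} and $\eqref{app}_4$ with smooth test functions, and in the mass constraints. The boundary conditions $u=0$ and $\p c/\p n=0$ are preserved by weak convergence in $H^1$ and $W^{2,3/2}$. This proves property (i) of Definition \ref{def}, with $\theta=\g/5$ and $q=\frac32$. Property (ii) was established after \eqref{conv}. Property (iii) follows from \eqref{energy} by weak lower semicontinuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} H. Abels and E. Feireisl, On a diffuse interface model for a two-phase flow of compressible viscous fluids, \emph{Indiana Univ. Math. J.} 57 (2008), 659--698.

\bibitem{BJPZ} M. Bul\'\i\v cek, A. J\"ungel, M. Pokorn\'y and N. Zamponi, Existence analysis of a stationary compressible fluid model for heat-conducting and chemically reacting mixtures, arXiv:2001.06082.

\bibitem{FN} E. Feireisl and A. Novotn\'y, Stationary solutions to the compressible Navier-Stokes system with general boundary conditions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1457--1475.

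\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{FV} E. Feireisl and A. Vasseur, New perspectives in fluid dynamics: mathematical analysis of a model proposed by Howard Brenner, in \emph{New Directions in Mathematical Fluid Mechanics}, Birkh\"auser, 2010, 153--179.

\bibitem{FSW} J. Frehse, M. Steinhauer and W. Weigant, The Dirichlet problem for steady viscous compressible flow in three dimensions, \emph{J. Math. Pures Appl.} 97 (2012), 85--97.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GR} V. Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier-Stokes Equations}, Springer, 1986.

\bibitem{G} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

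\bibitem{J} A. J\"ungel, The boundedness-by-entropy method for cross-diffusion systems, \emph{Nonlinearity} 28 (2015), 1963--2001.

\bibitem{LLSW} Z. Liang, S. Liu, J. Shuai and D. Wang, On weak solutions for the stationary Cahn-Hilliard-Navier-Stokes equations with singular potential, arXiv:2605.02282.

\bibitem{LW1} Z. Liang and D. Wang, Stationary Cahn-Hilliard-Navier-Stokes equations for the diffuse interface model of compressible flows, arXiv:2007.12883.

\bibitem{LW2} Z. Liang and D. Wang, Weak solutions to the stationary Cahn-Hilliard/Navier-Stokes equations for compressible fluids, arXiv:2106.04780.

\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{MP} P. B. Mucha and M. Pokorn\'y, On a new approach to the issue of existence and regularity for the steady compressible Navier-Stokes equations, \emph{Nonlinearity} 19 (2006), 1747--1768.

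\bibitem{NS} A. Novotn\'y and I. Stra\v skraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.

\bibitem{LT} J. Lowengrub and L. Truskinovsky, Quasi-incompressible Cahn-Hilliard fluids and topological transitions, \emph{Proc. R. Soc. Lond. A} 454 (1998), 2617--2654.

\bibitem{PW} P. I. Plotnikov and W. Weigant, Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$, \emph{J. Math. Pures Appl.} 104 (2015), 58--82.

\end{thebibliography}

\end{document}
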